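\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{geometry}

\title{Stable homology of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}^\infty}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Inj}{\mathrm{Inj}}
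\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
By a theorem of Hepworth, attaching a growing tail of type $A$ to a Coxeter diagram produces a sequence of Coxeter groups whose homology stabilizes. We identify the limit for every diagram. The plus construction of the stable classifying space is the product of $Q_0S^0$ and an explicit finite homotopy colimit, and a corresponding formula holds with twisted coefficients. The main step is to extend the Barratt--Priddy--Quillen map from a parabolic subgroup of type $A$ to an arbitrary ambient Coxeter group.
\end{abstract}
\maketitle

\section{Introduction}

We study the homology of Coxeter groups whose diagram has a long tail. Let $\Gamma_1$ be a finite Coxeter diagram with a marked vertex $s_1$, and obtain $\Gamma_{n+1}$ from $\Gamma_n$ by joining a new vertex $s_{n+1}$ to $s_n$ with an unlabelled edge. Let $W_1\subset W_2\subset\cdots$ be the associated Coxeter groups and $W_\infty$ their union. Hepworth \cite{Hep16} proved that $H_i(W_{n-1})\to H_i(W_n)$ is an isomorphism for $2i\le n$. Krannich \cite{Kra19} deduced stability for a large class of twisted coefficients, and Kitchloo \cite{Kit26} recently gave another proof of stability for Weyl groups of Kac--Moody groups.

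These results leave open what the stable homology is. For the families of type $A$ and $B$ the answer is the theorem of Barratt, Priddy, Quillen and Segal \cite{BP72,Seg74a}:
\begin{equation}\label{eq:BPQ}
B\Sigma_\infty^+\simeq Q_0S^0,\qquad BW(B_\infty)^+\simeq Q_0(\RP_+)\simeq Q_0S^0\times Q\RP .
\end{equation}
Type $D$ follows by passing to a double cover. The proof of \eqref{eq:BPQ} uses block sum, and a general family, such as the series $E_n$, has no such product. To our knowledge, the stable homology of a general family was known only in degrees at most three, where the homology of all Coxeter groups has been computed by Howlett \cite{How88} and Boyd \cite{Boy20}. We extend \eqref{eq:BPQ} to all families.

\begin{notation}\label{not:main}
Let $S_n$ be the vertex set of $\Gamma_n$, let $S_\infty=\bigcup_nS_n$ and $S_0=S_1\setminus\{s_1\}$, and let $W_0$ be generated by $S_0$. For $m\ge0$ put $\Sigma_{>m}=\langle s_{m+2},s_{m+3},\dots\rangle$. This is an infinite symmetric group, and it commutes with $W_m$. The plus construction $BW_\infty^+$ is taken with respect to the normal closure $P$ of the alternating subgroup of $\Sigma_{>0}$. If $\Gamma_1$ is connected through edges with odd labels, then $P$ is the commutator subgroup.

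Let $\cS$ be the finite poset of subsets $T\subseteq S_8$ that generate a finite group. For $T\in\cS$, the classification of finite Coxeter groups shows that the infinite component of $T\cup\{s_9,s_{10},\dots\}$ has type $A_\infty$, $B_\infty$ or $D_\infty$. Accordingly, let $F_T$ be a point, the space $Q\RP$, or the universal cover of $Q\RP$. Let $T^\circ$ be the union of the finite components.
\end{notation}

\begin{athm}\label{thm:A}
For every marked diagram $(\Gamma_1,s_1)$ there are homotopy equivalences
\[
BW_\infty^+\simeq Q_0S^0\times Y,\qquad Y\simeq\hocolim_{T\in\cS}\ \bigl(BW_{T^\circ}\times F_T\bigr).
\]
The inclusion of $\Sigma_{>0}$ in $W_\infty$ induces the inclusion of the first factor.
\end{athm}

Thus $H_i(W_n)\cong H_i(Q_0S^0\times Y)$ for $n\ge 2i$, and the stable homotopy groups of spheres split off $\pi_*(BW_\infty^+)$. The space $Y$ and the diagram over $\cS$ are given by explicit simplicial sets in Section \ref{sec:module}. Some dependence on the finite subgroups is unavoidable: if $s_1$ is isolated in $\Gamma_1$, then $Y\simeq BW_0$. For a given family $Y$ is often small. For example, let $\Gamma_1$ be a single edge with odd label $m\ge7$. We find in Section \ref{sec:examples} that
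\begin{equation}\label{eq:dihedral}
H_i(W_\infty)\cong H_i(\Sigma_\infty)\oplus\bigoplus_{j\ge1}H_{i-4j+1}(\Sigma_\infty;\bZ/m),
\end{equation}
and that $BW_\infty^+$ is not an $H$-space. For the series $E_n$ we find that $Y$ becomes contractible after inverting $30$.

Our second result concerns twisted coefficients. Let $\cC$ be the category with objects $n\ge0$ and morphism sets $\cC(m,n)=W_n/\langle s_{m+2},\dots,s_n\rangle$ for $m\le n$, with composition given by multiplication. A functor $F$ from $\cC$ to abelian groups is a compatible sequence of $W_n$-modules $F(n)$ such that $s_{m+2},\dots,s_n$ fix the image of $F(m)$ in $F(n)$. The reflection representations and their tensor powers are examples. Put $F_\infty=\colim_nF(n)$.

\begin{athm}\label{thm:B}
For every functor $F$ from $\cC$ to abelian groups,
\[
H_i(W_\infty;F_\infty)\cong\bigoplus_{j+k=i}H_k\bigl(\Sigma_\infty;H_j(\cC;F)\bigr),
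\]
where $\Sigma_\infty$ acts trivially on the coefficients on the right.
\end{athm}

For symmetric groups, results of this kind are due to Betley \cite{Bet02} and to Djament and Vespa \cite{DV10}.

Our starting point is the method with which Bianchi, Callegaro, Caputi and Salvatore \cite{BCCS26} treat complex braid groups. They assemble a family of classifying spaces into a module $M$ over a monoid $R$, identify the plus construction with the localization of $M$, and fibre the localization over the bar construction $B(M,R,*)$. A map of modules $M\to R$ then trivializes the fibration. We follow this plan with $R=\coprod_kB\Sigma_k$. However, the map $M\to R$ need not exist. For the series $E_n$ it would make some $\Sigma_k$ with $k\ge3$ a quotient of $W(E_6)$, which is impossible. We replace it by the following statement, which involves no tail.

\begin{athm}\label{thm:C}
For every Coxeter group $W$ of finite rank there is a map $BW\to Q_0S^0$ whose restriction to each standard parabolic subgroup of type $A_{n-1}$ is homotopic to the Barratt--Priddy--Quillen map $B\Sigma_n\to Q_0S^0$.
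\end{athm}

At a prime $p$ we apply the Pontryagin--Thom construction to the fixed subspaces of the reflection subgroups of type $A_{p-1}$ in the Tits cone. On a symmetric group, the resulting class is the one used by Segal \cite{Seg74b} in his proof of the Kahn--Priddy theorem \cite{KP72}. His argument shows that it differs from the Barratt--Priddy--Quillen map by a $p$-local self-equivalence of $Q_0S^0$.

\subsection*{Conventions}
We write $QX=\Omega^\infty\Sigma^\infty X$, and $Q_0X$ for its base component. The space $BG$ is the nerve of $G$, and we do not distinguish simplicial sets from their realizations. Homology is integral unless coefficients are shown. We put $[n]=\{1,\dots,n\}$.

\section{Preliminaries and background}

\subsection{Coxeter groups and the Tits cone}
Let $(W,S)$ be a Coxeter system of finite rank. For $T\subseteq S$ let $W_T$ be the subgroup generated by $T$, and call $T$ \emph{spherical} if $W_T$ is finite. We have $W_T\cap W_U=W_{T\cap U}$. Hence each simplex $(w_1,\dots,w_q)$ of $BW$ has a \emph{support}, the smallest $T$ such that $W_T$ contains all the $w_i$.

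Let $V$ be the dual of the geometric representation, so that the simple roots $\alpha_s$ are linear forms on $V$. For spherical $T$ put
\[
C_T=\{x\in V\mid \alpha_s(x)\ge0\text{ for }s\in T,\ \alpha_s(x)>0\text{ for }s\notin T\},\qquad O_T=W_TC_T .
\]
Let $\Omega$ be the interior of the Tits cone. We use the following facts \cite{Vin71}, \cite[Appendix D]{Dav08}. The set $\Omega$ is convex, and $W$ acts properly on it. The union of the $C_T$ is a strict fundamental domain, and the stabilizer of a point $x$ of this domain is generated by the $s$ with $\alpha_s(x)=0$.

\begin{lemma}\label{lem:cover}
The set $O_T$ is open and convex, and it contains a point fixed by $W_T$. It is disjoint from $wO_T$ for $w\notin W_T$. The sets $WO_T$ cover $\Omega$, and $WO_T\cap WO_U=WO_{T\cap U}$.
\end{lemma}
\begin{proof}
Consider the open convex set on which the finitely many roots $w\alpha_s$, with $w\in W_T$ and $s\notin T$, are positive. It is $W_T$-invariant. It contains $C_T$, because $w\alpha_s$ is the sum of $\alpha_s$ and a nonnegative combination of the $\alpha_t$ with $t\in T$. Each of its points can be moved into $C_T$ by the finite group $W_T$. So this set is $O_T$. The other claims follow from the facts just recalled.
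\end{proof}

Let $X(S)\subseteq BW$ be the union of the $BW_T$ with $T$ spherical. For spherical $T$, let $\Th(T)$ be the Thom space over $BW_T$ of the reflection representation of $W_T$. Thus $\widetilde H_i(\Th(T))\cong H_{i-|T|}(W_T;\bZ^{\det})$. The next lemma is well known; compare \cite{Dav08}.

\begin{lemma}\label{lem:davis}
\begin{enumerate}
\item The inclusion $X(S)\subseteq BW$ is an equivalence.
\item For spherical $T$ we have $BW_T/\bigcup_{U\subsetneq T}BW_U\simeq\Th(T)$.
\item If $U=T\setminus\{s\}$, the resulting boundary map $\widetilde H_i(\Th(T))\to\widetilde H_{i-1}(\Th(U))$ is, up to sign, the transfer from $W_T$ to $W_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $WO_T$ and the preimage of $BW_T$ in $EW$ map equivariantly to $W/W_T$ with contractible fibres, naturally in $T$. Both families are closed under intersection. So both unions are models for $\hocolim_TW/W_T$. The first union is the contractible space $\Omega$, which proves (1).

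For (2) and (3) we may assume $T=S$, so that $\Omega=V$. The sets $WO_U$ with $U\ne S$ cover $V\setminus0$, which gives (2). The boundary map in (3) is then induced by the collapse of $S^V$ onto a neighbourhood of an orbit $W/W_U\subset V$. This collapse induces the transfer.
\end{proof}

\subsection{Stable cohomotopy}\label{sec:cohomotopy}
Let $\pi^0$ denote unreduced stable cohomotopy, and let $\pi^0_{(p)}$ be the theory represented by the $p$-local sphere spectrum. Let $Z_p$ be the $p$-localization of $Q_0S^0$. For a connected space $X$, the classes that vanish on a point form the subgroups $[X,Q_0S^0]\subseteq\pi^0(X)$ and $[X,Z_p]\subseteq\pi^0_{(p)}(X)$. We need four standard facts.

\begin{enumerate}
\item[(S1)] There are compatible maps $\beta_n\colon B\Sigma_n\to Q_0S^0$ that induce an equivalence $B\Sigma_\infty^+\simeq Q_0S^0$ \cite{BP72}. These are the Barratt--Priddy--Quillen maps.

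\item[(S2)] For a finite group $G$ there is a ring homomorphism from the Burnside ring of $G$ to $\pi^0(BG)$, compatible with restrictions and transfers. It sends the $\Sigma_n$-set $[n]$ to $n+\beta_n$; see \cite{Seg74b}.

\item[(S3)] Let $Z$ be $Q_0S^0$ or $Z_p$. Its homotopy groups are finite, so $[K,Z]$ and $[\Sigma K,Z]$ are finite for every finite complex $K$. By the Milnor sequence, for a countable connected complex $X$ we have $[X,Z]=\lim_K[K,Z]$, the limit being over finite subcomplexes. In particular $[X,Z]$ is a compact Hausdorff space, and restriction maps are continuous.

\item[(S4)] A proper immersion of smooth manifolds $H\to N$ with normal bundle $\nu$ has a stable Pontryagin--Thom map from $N_+$ to the Thom space $H^\nu$. To define it, lift the immersion to an embedding into $N\times\operatorname{int}D^k$ and collapse onto a tubular neighbourhood; see for instance \cite{KS78}. It is natural for transverse pullbacks and compatible with composition. For a finite covering it is the transfer, and for an embedding it is the usual collapse.
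\end{enumerate}

\section{Setting up the tail module}\label{sec:module}

We now fix $(\Gamma_1,s_1)$ and write $X_n=X(S_n)$ and $X_\infty=\bigcup_nX_n$. By Lemma \ref{lem:davis} we have $X_\infty\simeq BW_\infty$. Let $R=\coprod_{k\ge0}B\Sigma_k$, a simplicial monoid under block sum.

\begin{definition}
Identify $\Sigma_k$ with the subgroup $\langle s_{m+2},\dots,s_{m+k}\rangle$ of $W_{m+k}$. This subgroup commutes with $W_m$, so multiplication defines maps
\[
X_m\times B\Sigma_k\longrightarrow X_{m+k}.
\]
They make $M_{\ge N}=\coprod_{n\ge N}X_n$ a strict right $R$-module for every $N\ge0$. We put $Y_{\ge N}=M_{\ge N}\times_R*$, and abbreviate $M=M_{\ge0}$ and $Y=Y_{\ge0}$. We say that $X_n$ has \emph{weight} $n$ and that $B\Sigma_k$ has weight $k$.
\end{definition}

Call a finite subset $T\subset S_\infty$ \emph{rooted} if $T\setminus S_0=\{s_1,\dots,s_n\}$ for some $n\ge0$.

\begin{lemma}\label{lem:free}
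In each simplicial degree, $R$ is a free monoid and $M_{\ge N}$ is a free right $R$-set. The simplices of $Y$ correspond bijectively to the simplices of $X_\infty$ with rooted support.
\end{lemma}
\begin{proof}
Let $x$ be a simplex of $X_n$ with $n\ge N$. Let $m\ge N$ be the least integer such that $s_{m+1}$ is not in the support of $x$. Then $m\le n$, and we call $x$ basic if $m=n$. The support of $x$ lies in $S_m\sqcup\{s_{m+2},\dots,s_n\}$. Hence $x=x'\cdot r$ for unique simplices $x'$ of $X_m$ and $r$ of $B\Sigma_{n-m}$, and $x'$ is basic. In any factorization of $x$ with a basic first factor, that factor has weight $m$. So the basic simplices form a basis. For $N=0$, a basic simplex has rooted support, and the support determines its weight.

Similarly, cutting a simplex of $B\Sigma_k$ at every generator missing from its support writes it uniquely as a product of simplices of positive weight and full support.
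\end{proof}

It follows that $B(M_{\ge N},R,Z)\to M_{\ge N}\times_RZ$ is an equivalence for every left $R$-module $Z$, since this holds in each simplicial degree. In particular $Y$ is a model for the bar construction $B(M,R,*)$. It has a single vertex.

\begin{remark}\label{rem:cells}
The quotient map $X_\infty\to Y$ deletes from a simplex the part that lies beyond the first gap of its support along the tail. For a rooted spherical set $T$, let $Y_T\subseteq Y$ consist of the simplices supported in $T$. The map $BW_T\to Y_T$ is bijective on simplices of support $T$, and sends all other simplices to simplices of smaller support. By Lemma \ref{lem:davis},
\[
Y_T\Big/\bigcup_{U\subsetneq T}Y_U\simeq\Th(T),
\]
where $U$ runs over rooted sets. So $Y$ is built from one Thom space for each rooted spherical set.
\end{remark}

Let $\widehat R$ be the simplicial group obtained from $R$ by group completion in each degree. A free monoid and its group completion have equivalent classifying spaces. Hence $\widehat R\simeq\Omega BR\simeq QS^0$. Let $G\simeq Q_0S^0$ be the subgroup of weight zero.

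Let $u\in R$ be the vertex of weight one, and let $R_\infty$ be the colimit of $R$ under right multiplication by $u$. Sending an element $r$ of the $j$th term to $ru^{-j}$ defines a map of left $R$-modules $R_\infty\to\widehat R$. By the group completion theorem \cite{MS76,RW13} this map is acyclic. In weight zero it is the plus construction $B\Sigma_\infty\to G$.

The localization of $M_{\ge N}$ is $M_{\ge N}\times_R\widehat R$. Let $L_{\ge N}$ be its part of weight zero, and let $L=L_{\ge0}$. The following is the analogue, in our setting, of the localization lemmas of \cite[\S2.2]{BCCS26}.

\begin{proposition}\label{prop:localization}
The projection $L_{\ge N}\to Y_{\ge N}$ is a principal $G$-fibration. The map $j\colon X_\infty\to L_{\ge N}$, given on $X_n$ by $x\mapsto x\cdot u^{-n}$, is the plus construction with respect to $P$. It restricts to the plus construction $B\Sigma_{>N}\to G$ onto the fibre.
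\end{proposition}
\begin{proof}
By Lemma \ref{lem:free}, $G$ acts freely on $L_{\ge N}$ with quotient $Y_{\ge N}$. The last assertion follows from the definitions.

The map $j$ is the part of weight zero of $M_{\ge N}\times_RR_\infty\to M_{\ge N}\times_R\widehat R$. We may replace the latter by
\[
B(M_{\ge N},R,R_\infty)\longrightarrow B(M_{\ge N},R,\widehat R).
\]
In each bar degree this is the product of an identity map and an acyclic map. So it induces an isomorphism on homology for every local system on the target. Thus $j$ is acyclic, and the kernel $K$ of $\pi_1(j)$ is perfect.

The group $K$ contains the alternating subgroup of $\Sigma_{>N}$, and hence it contains $P$. Let $P'$ be the normal closure of $s_2$. The maps $X_n\to B(W_\infty/P')$ are invariant under the action of $R$. They therefore factor through $Y_{\ge N}$, and so $K\subseteq P'$. In $W_\infty/P$ all the $s_i$ with $i\ge2$ coincide, so $s_2$ is central there. Hence $P'/P$ is abelian, and its perfect subgroup $K/P$ is trivial.
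\end{proof}

\begin{corollary}\label{cor:truncation}
The map $Y_{\ge N}\to Y$ is an equivalence.
\end{corollary}
\begin{proof}
It is covered by the map of principal $G$-fibrations $L_{\ge N}\to L$. This is a map between two plus constructions of $X_\infty$ with respect to $P$, so it is an equivalence.
\end{proof}

The three classical families are obtained as follows. In type $A$ the set $S_0$ is empty. In type $B$ it is one vertex, joined to $s_1$ by an edge labelled $4$. In type $D$ it consists of two vertices, joined only to $s_1$ and by unlabelled edges. We indicate the type by a subscript.

\begin{lemma}\label{lem:classical}
The space $Y_A$ is contractible, $Y_B\simeq Q\RP$, and $Y_D$ is equivalent to the universal cover of $Q\RP$.
\end{lemma}
\begin{proof}
In type $A$, the subgroup $\Sigma_{>0}\subset W_\infty=\Sigma_\infty$ is the stabilizer of a point. Its inclusion is a homology isomorphism, by Nakaoka's stability theorem \cite{Nak60}. So $G\to L_A$ is a homology isomorphism of simple spaces. It is thus an equivalence, and $Y_A$ is contractible.

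In types $B$ and $D$, forgetting the signs of a signed permutation gives, after a shift of weights, a map of $R$-modules $M\to M_A$. The induced map $L\to L_A$ is an equivalence on the fibre $G$. Hence $L\simeq Y\times L_A$, and $Y$ is the homotopy fibre of $L\to L_A$. In type $B$ this map is the projection $Q_0(\RP_+)\to Q_0S^0$ of \eqref{eq:BPQ}. The group $W(D_\infty)$ is the kernel of the product of the signs on $W(B_\infty)$. So $L_D$ is the double cover of $L_B$ determined by the generator of $H^1(Q\RP;\bF_2)$. As $\pi_1(Q\RP)=\bZ/2$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:hocolim}
The space $Y_{\ge8}$ is the union of subcomplexes $Y^T$, for $T\in\cS$, such that $Y^T\cap Y^U=Y^{T\cap U}$ and $Y^T\simeq BW_{T^\circ}\times F_T$.
\end{proposition}
\begin{proof}
Let $M^T\subseteq M_{\ge8}$ consist of the simplices whose support meets $S_8$ in a subset of $T$. This condition holds for $x\cdot r$ if and only if it holds for $x$. So $Y^T=M^T\times_R*$ is a subcomplex of $Y_{\ge8}$. These subcomplexes cover $Y_{\ge 8}$ and have the stated intersections.

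The sets $T\cup\{s_9,\dots,s_n\}$ are spherical, so
\[
M^T=\coprod_{n\ge8}BW_{T\cup\{s_9,\dots,s_n\}}=BW_{T^\circ}\times M'.
\]
Here $R$ acts only on $M'$, which up to a shift of weights is a truncation of $M_A$, $M_B$ or $M_D$. Now apply Corollary \ref{cor:truncation} and Lemma \ref{lem:classical}.
\end{proof}

\section{Scanning along the mirrors}\label{sec:scanning}

Fix a prime $p$. Let $V_p$ be the $(p-1)$-dimensional reflection representation of $\Sigma_p$, and let $\Lambda$ be the normalizer of $\Sigma_p$ in $O(V_p)$. Then $\Lambda=\Sigma_2$ for $p=2$, and $\Lambda=\Sigma_p\times\{\pm1\}$ for odd $p$. Let $B\Lambda^{V_p}$ be the Thom space of $V_p$, and let $z\colon B\Sigma_p\to B\Lambda^{V_p}$ be given by the zero section.

Using (S2), define classes that vanish on a point by
\[
\lambda=[\Sigma_p/1]-p!\ \in\pi^0_{(p)}(B\Sigma_p),\qquad
\kappa_n=\bigl[\Inj([p],[n])\bigr]-p!\left[\tbinom{[n]}{p}\right]\in\pi^0_{(p)}(B\Sigma_n).
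\]
Here $\Inj([p],[n])$ is the set of injections $[p]\to[n]$, and $\binom{[n]}p$ is the set of $p$-element subsets of $[n]$. For $n\ge p$, the class $\kappa_n$ is obtained by pulling $\lambda$ back to $\Sigma_p\times\Sigma_{n-p}$ and transferring to $\Sigma_n$. For $n<p$ it is zero.

\begin{lemma}\label{lem:mu}
There is a reduced class $\mu\in\pi^0_{(p)}(B\Lambda^{V_p})$ with $z^*\mu=\lambda$.
\end{lemma}
\begin{proof}
It suffices to show that $z$ is an isomorphism on homology with coefficients in $\bZ_{(p)}$. Factor it as $B\Sigma_p\to B\Sigma_p^{V_p}\to B\Lambda^{V_p}$.

The middle space is the mapping cone of $S(V_p)_{h\Sigma_p}\to B\Sigma_p$. The stabilizers on the sphere $S(V_p)$ are proper Young subgroups, so their orders are prime to $p$. Hence the Borel construction $S(V_p)_{h\Sigma_p}$ has the $\bZ_{(p)}$-homology of the orbit space, which is a simplex. This deals with the first map.

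The second map is the identity for $p=2$. For odd $p$ the element $-1$ preserves the orientation of $V_p$. By the Thom isomorphism, the second map then induces the isomorphism $H_*(\Sigma_p;\bZ_{(p)}^{\det})\to H_*(\Sigma_p\times\{\pm1\};\bZ_{(p)}^{\det})$.
\end{proof}

\begin{proposition}\label{prop:scanning}
For every Coxeter system $(W,S)$ of finite rank there is a map $\rho_p\colon BW\to Z_p$ whose restriction to each standard parabolic subgroup of type $A_{n-1}$ is $\kappa_n$.
\end{proposition}
\begin{proof}
Let $H\subseteq W$ be a finite subgroup generated by reflections. The space $V/V^H$ is dual to the span of the roots of $H$, so the Tits form makes it a Euclidean space. Say that $H$ has type $A_{p-1}$ if there is an isometry $V_p\to V/V^H$ carrying $\Sigma_p$ to $H$. Such isometries form a torsor under $\Lambda$. Put
\[
\cH=\coprod_H\Omega^H,
\]
where $H$ runs over all subgroups of type $A_{p-1}$.

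By Lemma \ref{lem:cover}, $\Omega^H$ meets $O_T$ if and only if $H\subseteq W_T$. So the closed submanifolds $\Omega^H$ form a locally finite family, and $\cH\to\Omega$ is a proper $W$-equivariant immersion. The torsors above give its normal bundle the structure group $\Lambda$, equivariantly.

Let $N$ be a connected smooth manifold with a principal $W$-bundle $\widetilde N\to N$. We obtain a proper immersion of manifolds
\[
\widetilde N\times_W\cH\longrightarrow\widetilde N\times_W\Omega\simeq N
\]
whose normal bundle has structure group $\Lambda$. By (S4) it determines a stable map $N_+\to B\Lambda^{V_p}$. Let $\rho_p(N)\in\pi^0_{(p)}(N)$ be the pullback of $\mu$. This class vanishes on a point, because the Thom space is connected.

The immersion is a fibrewise immersion of bundles over $N$. Hence base change along any smooth map $N'\to N$ is a transverse pullback, and $\rho_p(N)$ is natural in $N$. Every finite complex is homotopy equivalent to a smooth manifold. So by (S3) these classes define a map $\rho_p\colon BW\to Z_p$.

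Now let $W_T=\Sigma_n$ be a standard parabolic subgroup of type $A_{n-1}$, and suppose that $\widetilde N$ is induced from a principal $\Sigma_n$-bundle $\widehat N$. The open inclusion
\[
\widehat N\times_{\Sigma_n}O_T\subseteq\widehat N\times_{\Sigma_n}\Omega=\widetilde N\times_W\Omega
\]
is a homotopy equivalence. So we may compute $\rho_p(N)$ over $O_T$. The subgroups of type $A_{p-1}$ of $\Sigma_n$ are the groups $\Sigma_I$ with $I\in\binom{[n]}p$. Over $O_T$, the immersion therefore factors equivariantly as
\[
\coprod_I(O_T)^{\Sigma_I}\lhook\joinrel\longrightarrow\coprod_IO_T\longrightarrow O_T .
\]
The first map is an embedding and a homotopy equivalence, since all the components are convex. Its collapse map is thus identified with the zero section of its normal bundle. The stabilizer $\Sigma_p\times\Sigma_{n-p}$ of a subset $I$ acts on the normal space $V_p$ through its first factor. So $\mu$ pulls back to the class induced by $z^*\mu=\lambda$. The second map is a finite covering, and contributes the transfer from $\Sigma_p\times\Sigma_{n-p}$ to $\Sigma_n$.

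Hence $\rho_p(N)$ is the pullback of $\kappa_n$. By (S3), the restriction of $\rho_p$ to $B\Sigma_n$ is $\kappa_n$.
\end{proof}

\begin{remark}
If $W$ is finite with root system $\Phi$, the same computation gives $\rho_2=[\Phi]-2[\Phi/{\pm1}]$. The roots outside a standard parabolic subgroup $W_T$ split $W_T$-equivariantly into positive and negative ones, so they do not contribute to the restriction. The Pontryagin--Thom construction gives a meaning to this difference when $\Phi$ is infinite.
\end{remark}

The next lemma is a form of the Kahn--Priddy theorem, and the proof is Segal's argument from \cite{Seg74b}.

\begin{lemma}\label{lem:KP}
There is a map $\kappa^{(p)}\colon Q_0S^0\to Z_p$ with $\kappa^{(p)}\circ\beta_n\simeq\kappa_n$ for all $n$. It induces isomorphisms on the $p$-primary parts of all homotopy groups.
\end{lemma}
\begin{proof}
Proposition \ref{prop:scanning}, applied to $W=\Sigma_{n+1}$, shows that $\kappa_{n+1}$ restricts to $\kappa_n$. So these classes define a map $B\Sigma_\infty\to Z_p$. It factors through the plus construction, which gives $\kappa^{(p)}$ by (S1).

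Let $f(t)=t(t-1)\cdots(t-p+1)$. In the Burnside ring of $\Sigma_n$ we have $\Inj([p],[n])=f([n])$, because both sides have $f(|[n]^H|)$ fixed points under each subgroup $H$. Therefore
\begin{equation}\label{eq:segal}
\kappa_n=f(n+\beta_n)-p!\left[\tbinom{[n]}p\right].
\end{equation}
For $n\ge5$ the map $B\Sigma_n\to B\Sigma_n^+$ is acyclic. It induces isomorphisms of stable cohomotopy rings, so we may read \eqref{eq:segal} on $B\Sigma_n^+$.

Let $k\ge1$ and $a\in\pi_k(Q_0S^0)=\pi_k^s$. By (S1), $a$ is represented by a map $S^k\to B\Sigma_n^+$ for some $n$. Pull \eqref{eq:segal} back along this map. In the ring $\pi^0(S^k)=\bZ\oplus\pi_k^s$ the second summand has square zero. So
\[
\kappa^{(p)}_*(a)=f'(n)\,a-p!\,b\qquad\text{for some }b\in\pi_k^s .
\]
Since $f(t)\equiv t^p-t$ modulo $p$, we have $f'(n)\equiv-1$ modulo $p$. Thus $\kappa^{(p)}_*$ induces an endomorphism of the finite $p$-group $(\pi_k^s)_{(p)}$ that equals $-1$ modulo $p$. Such an endomorphism is surjective, and hence bijective.
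\end{proof}

\section{Proofs of the main theorems}

We prove Theorem \ref{thm:C} first, and then pass to infinite rank.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The groups $\pi_k^s$ are finite for $k\ge1$. So by Lemma \ref{lem:KP}, the map $\kappa=(\kappa^{(p)})_p\colon Q_0S^0\to\prod_pZ_p$ is a weak equivalence. Choose $\rho\colon BW\to Q_0S^0$ with $\kappa\circ\rho\simeq(\rho_p)_p$. On a standard parabolic subgroup $\Sigma_n$, the $p$th component of $\kappa\circ\rho$ is $\kappa_n\simeq\kappa^{(p)}\circ\beta_n$. Hence $\rho$ restricts to $\beta_n$.
\end{proof}

\begin{corollary}\label{cor:rho}
There is a map $\rho\colon BW_\infty\to Q_0S^0$ whose restriction to $B\Sigma_{>m}$ is a homology isomorphism for every $m\ge0$.
\end{corollary}
\begin{proof}
For each $n$, the classes in $[BW_n,Q_0S^0]$ that satisfy the conclusion of Theorem \ref{thm:C} form a nonempty closed subset. It is compact by (S3), and these subsets are preserved by restriction. So their inverse limit is nonempty. A point of the limit gives a map $\rho$ on $BW_\infty$. This map restricts to $\beta_k$ on $\langle s_{m+2},\dots,s_{m+k}\rangle$ for every $k$, and the claim follows from (S1).
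\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:localization} we have $L\simeq BW_\infty^+$. The group $P$ is perfect and $\pi_1(Q_0S^0)$ is abelian, so $\rho$ extends to a map $\rho^+\colon L\to Q_0S^0$.

Consider the restriction of $\rho^+$ to the fibre $G$. Its composite with the plus construction $B\Sigma_{>0}\to G$ is a homology isomorphism, by Corollary \ref{cor:rho}. The restriction is therefore a homology isomorphism of simple spaces, and so it is an equivalence. Together with the projection, $\rho^+$ gives a map
\[
L\longrightarrow Q_0S^0\times Y
\]
of fibrations over the connected space $Y$. It is an equivalence on fibres, and hence an equivalence.

Finally, $Y\simeq Y_{\ge8}$ by Corollary \ref{cor:truncation}. By Proposition \ref{prop:hocolim}, $Y_{\ge8}$ is the homotopy colimit of the subcomplexes $Y^T\simeq BW_{T^\circ}\times F_T$.
\end{proof}

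\begin{remark}
The proof shows that the principal fibration $L\to Y$ has a section, so it is trivial. Consequently the localization of $M$ is equivalent to $Y\times QS^0$ as a right module over $\widehat R\simeq QS^0$. This is the form taken by the main theorems of \cite{BCCS26}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use the method of Djament and Vespa \cite{DV10}, with the map $\rho$ in place of their monoidal structure. Put
\[
\cP(m)=\colim_n\cC(m,n)=W_\infty/\Sigma_{>m}.
\]
This is a contravariant functor from $\cC$ to $W_\infty$-sets, and it is a filtered colimit of representable functors. Hence the two-sided bar complex $B(\bZ\cP,\cC,F)$ is a resolution of the $W_\infty$-module $F_\infty$. Taking homotopy orbits, we obtain
\[
C_*(W_\infty;F_\infty)\simeq B\bigl(C_*(EW_\infty\times_{W_\infty}\cP),\cC,F\bigr).
\]

The composites
\[
EW_\infty\times_{W_\infty}\cP(m)\longrightarrow BW_\infty\xrightarrow{\ \rho\ }Q_0S^0
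\]
form a natural transformation to a constant functor. The source is a model for $B\Sigma_{>m}$, so each composite is a homology isomorphism by Corollary \ref{cor:rho}. The chain complexes involved are free and bounded below. We may therefore replace the first argument of the bar complex by the constant functor $C_*(Q_0S^0)$. This gives
\[
C_*(W_\infty;F_\infty)\simeq C_*(Q_0S^0)\otimes B(\bZ,\cC,F).
\]
The complex $B(\bZ,\cC,F)$ computes $H_*(\cC;F)$. Like every complex of abelian groups, it is quasi-isomorphic to its homology. The theorem now follows from (S1).
\end{proof}

\begin{corollary}
Let $p$ be an odd prime that does not divide the order of any of the groups $W_{T^\circ}$, for $T\in\cS$. Then $H_*(\Sigma_{>0};\bZ_{(p)})\to H_*(W_\infty;\bZ_{(p)})$ is an isomorphism.
\end{corollary}
\begin{proof}
Each space $BW_{T^\circ}\times F_T$ has the $\bZ_{(p)}$-homology of a point, and the poset $\cS$ has a least element. So $Y$ has the $\bZ_{(p)}$-homology of a point as well.
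\end{proof}

\section{Two explicit families}\label{sec:examples}

For a given diagram, the rooted sets of Remark \ref{rem:cells} usually describe $Y$ more economically than the poset $\cS$. For $J\subseteq S_0$, let $Y(J)\subseteq Y$ consist of the simplices whose support meets $S_0$ in a subset of $J$. This is the space $Y$ of the family in which $S_0$ is replaced by $J$. It is contractible whenever $J$ and the tail together have type $A_\infty$, by Corollary \ref{cor:truncation} and Lemma \ref{lem:classical}.

\begin{proposition}
Let $\Gamma_1$ be a single edge with label $m$, where $6\le m\le\infty$, so that $W_1$ is dihedral. Then
\[
BW_\infty^+\simeq Q_0S^0\times\bigl(BW_1/B\langle s_1\rangle\bigr).
\]
If $m$ is odd, then \eqref{eq:dihedral} holds and $BW_\infty^+$ is not an $H$-space.
\end{proposition}
\begin{proof}
Write $S_0=\{a\}$. The set $\{a,s_1,s_2\}$ is not spherical, so every rooted spherical set that contains $a$ lies in $S_1$. Hence $Y$ is the union of the contractible space $Y(\emptyset)$ and of $X_1\simeq BW_1$, and these meet in $B\langle s_1\rangle$.

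Let $m$ be odd. Then $\widetilde H_i(Y)$ is $\bZ/m$ for $i\equiv3$ modulo $4$, and zero otherwise. This gives \eqref{eq:dihedral}. For a prime $p$ dividing $m$, the ring $H^*(Y;\bF_p)$ is the tensor product of an exterior algebra on a class of degree $3$ and a polynomial algebra on a class $y$ of degree $4$. We may take $y$ to restrict to the square of a generator of $H^2(\bZ/p;\bF_p)$, so that $P^1y=2y^{(p+1)/2}$. If $BW_\infty^+$ were an $H$-space, its retract $Y$ would be one too. The class $y$ would be primitive for degree reasons, and so would $P^1y$. This is impossible, since $1<(p+1)/2<p$.
\end{proof}

For the series $E_n$ take $S_0=\{a,b,c\}$, with $a$ and $b$ joined to $s_1$, and $c$ joined to $b$. The sets $S_0,\dots,S_5$ have types $A_1\times A_2$, $A_4$, $D_5$, $E_6$, $E_7$, $E_8$, and $S_n$ is not spherical for $n\ge6$.

\begin{proposition}
For the series $E_n$, the space $Y$ is simply connected and has a filtration
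\[
Y^{(-1)}\subset Y^{(0)}\subset\dots\subset Y^{(5)}=Y
\]
in which $Y^{(-1)}$ is equivalent to the universal cover of $Q\RP$ and $Y^{(n)}/Y^{(n-1)}\simeq\Th(S_n)$. For each odd prime $p$ there is a long exact sequence
\[
\cdots\to H_{i-6}\bigl(W(E_6);\bZ_{(p)}^{\det}\bigr)\to\widetilde H_i(Y;\bZ_{(p)})\to H_{i-8}\bigl(W(E_8);\bZ_{(p)}^{\det}\bigr)\to\cdots .
\]
The terms for $E_6$ vanish if $p\ge5$, and those for $E_8$ vanish if $p\ge7$. In particular, $BW(E_\infty)^+$ becomes equivalent to $Q_0S^0$ after inverting $30$.
\end{proposition}
\begin{proof}
We have $W_\infty/P=\bZ/2$, so $Y$ is simply connected by Theorem \ref{thm:A}. Put
\[
Y^{(-1)}=Y(\{a,b\})\cup Y(\{b,c\})\cup Y(\{a,c\}),\qquad Y^{(n)}=Y^{(n-1)}\cup Y_{S_n}.
\]
The rooted spherical sets that contain $S_0$ are $S_0,\dots,S_5$. So Remark \ref{rem:cells} identifies the successive quotients.

The spaces $Y(\emptyset)$, $Y(\{a\})$, $Y(\{b\})$ and $Y(\{b,c\})$ are contractible. The vertex $c$ commutes with $a$ and with the tail, so
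\[
Y(\{a,c\})=B\langle c\rangle\times Y(\{a\}),\qquad Y(\{c\})=B\langle c\rangle\times Y(\emptyset).
\]
Hence the inclusion $Y(\{a\})\cup Y(\{c\})\subset Y(\{a,c\})$ is an equivalence. Its source is the intersection of $Y(\{a,c\})$ with the union of the other two pieces of $Y^{(-1)}$. Those two pieces meet in $Y(\{b\})$. It follows that $Y^{(-1)}\simeq Y(\{a,b\})=Y_D$, and Lemma \ref{lem:classical} applies.

Now localize at an odd prime $p$. Then $Y_D$ is acyclic. If a Sylow $p$-subgroup of $W_T$ is centralized by an element of determinant $-1$, then $H_*(W_T;\bZ_{(p)}^{\det})=0$. Indeed, the homology of the Sylow subgroup surjects onto this group, and the element acts by $-1$ on the source and trivially on the target. This disposes of $\Th(S_0)$ and $\Th(S_4)$, since the groups of type $A_1\times A_2$ and $E_7$ have central elements of determinant $-1$.

Next, $W(D_5)$ is the semidirect product of $W(A_4)$ and a normal subgroup of order $16$ on which the determinant is trivial. So the inclusion of $W(A_4)$ induces an isomorphism on $H_*(-;\bZ_{(p)}^{\det})$, and hence so does the transfer. By Lemma \ref{lem:davis}(3), the contributions of $\Th(S_1)$ and $\Th(S_2)$ cancel. Only $\Th(S_3)$ and $\Th(S_5)$ remain, which gives the exact sequence.

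Finally, $|W(E_6)|=2^7\cdot3^4\cdot5$ and $|W(E_8)|=2^{14}\cdot3^5\cdot5^2\cdot7$. The parabolic subgroups $A_4\times A_1\subset E_6$ and $A_6\times A_1\subset E_8$ show that, for the primes in question, a Sylow $p$-subgroup is centralized by a reflection.
\end{proof}

\end{document}
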